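\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb S^1}
\newcommand{\PP}{\mathsf P}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\cL}{c_{\mathrm L}}
\newcommand{\Sch}{\mathcal S}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\WP}{\operatorname{WP}}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\Mob}{\operatorname{M\ddot ob}}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
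\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\title{Quasi-invariance for SLE welding measures\\ beyond the Weil--Petersson class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The welding homeomorphism of an SLE$_\kappa$ loop, $\kappa\in(0,4]$, keeps its measure class under composition with a fixed circle homeomorphism exactly when that homeomorphism is Weil--Petersson. We show that quasi-invariance extends further if the homeomorphism is random, or if only the welded curve is observed.

We consider maps that are Weil--Petersson apart from finitely many power-law singularities and jumps of the derivative. Each singularity has an explicit exponent $\beta_j>0$, depending on $\kappa$. When the singular points are random, equivalence or singularity of the composed law is decided by comparing these exponents with the dimensions of the law of the points. For a deterministic map, the law of the welded curve modulo M\"obius transformations is equivalent to that of SLE if $\max_j\beta_j<1$ and $\sum_j\beta_j<3$. It is singular in all other cases, including the critical ones. The proof combines the known density for analytic deformations with estimates from geometric function theory and a truncated second moment argument.
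\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

For $\kappa\in(0,4]$, an SLE$_\kappa$ loop is a random Jordan curve which is determined up to M\"obius maps by its welding homeomorphism $\psi$. Let $\WP(\T)$ be the Weil--Petersson group. It consists of the absolutely continuous circle homeomorphisms $\varphi$ with $\log|\varphi'|\in H^{1/2}(\T)$ \cite{Shen}, and these are the weldings of curves of finite Loewner energy $I^L$ \cite{TT,Wang}. All our homeomorphisms preserve orientation.

Fan and Sung \cite[Theorem 1.2]{FS} proved for $\kappa<4$ that composition with an element of $\WP(\T)$ preserves the measure class of $\psi$, and they predicted that no other quasisymmetric map does. Quasi-invariance was extended to $\kappa=4$ by Fan \cite{Fan} and by Cho, Healey and Yum \cite{CHY}. Fan also proved the converse: the law of $\varphi_1^{-1}\circ\psi\circ\varphi_2$ is singular unless both maps are Weil--Petersson.

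These results concern deterministic maps, and a welding observed together with its parametrization. A curve, however, determines its welding only up to M\"obius maps on the two sides. Someone who sees only the curve does not know where on the circle a deformation was applied. Can a deformation of infinite Loewner energy then go undetected? We show that it can, and we find the exact threshold for maps with finitely many singularities of power type.

\subsection{Main result}

Sample a loop separating $0$ from $\infty$ from the SLE$_\kappa$ shape measure \cite{FS,BJ}. Let $f$ and $g$ map the unit disk $\D$ and its exterior conformally onto the two sides, with $f(0)=0$, $f'(0)=1$, $g(\infty)=\infty$ and $\arg g'(\infty)$ uniform and independent. We write $\PP$ for the law of $\psi=g^{-1}\circ f|_{\T}$. This is the law studied in \cite{BJ,Fan,CHY}; the measure $\mathrm{SLE}^{\mathrm{weld}}_\kappa$ of \cite{FS} is the law of $\psi/\psi(1)$. Two measures are \emph{equivalent}, written $\sim$, if they are mutually absolutely continuous.

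\begin{df}\label{df:FH}
Let $n\ge0$, let $x_1,\dots,x_n\in\T$ be distinct, and let $(a_j,b_j)\in(0,\infty)\times\R$ be different from $(1,0)$. An absolutely continuous circle homeomorphism $\varphi$ is \emph{Fisher--Hartwig}, with singular points $x_j$ of types $(a_j,b_j)$, if
\begin{equation}\label{eq:FH}
 \log|\varphi'(z)|-\sum_{j=1}^n\Big((a_j-1)\log|z-x_j|+\frac{b_j}{2\pi}\arg\frac z{x_j}\Big)\in H^{1/2}(\T),
\end{equation}
where $\arg$ takes values in $[0,2\pi)$.
\end{df}

The name is borrowed from the theory of Toeplitz determinants. The local model for the type $(a,b)$ is $t\mapsto t^a$ for $t>0$ and $t\mapsto-e^b|t|^a$ for $t<0$. Piecewise linear maps are examples with all $a_j=1$. The case $n=0$ is $\WP(\T)$, and no map with $n\ge1$ is Weil--Petersson. We assign to the $j$th singularity the exponent
\begin{equation}\label{eq:beta}
 \beta_j=\frac{\cL}{24}\,\mathcal E(a_j,b_j),\qquad
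 \mathcal E(a,b)=(1+a)\frac{\pi^2(a-1)^2+b^2}{\pi^2(a+1)^2+b^2},\qquad
 \cL=13+\frac{24}\kappa+\frac{3\kappa}2 .
\end{equation}

A \emph{box} is a product $R=R_1\times\dots\times R_n$ of arcs, with normalized lengths $|R_j|\in(0,1]$. For $s>0$, its \emph{$s$-weight} is $\prod_j|R_j|^{s\beta_j}$. A subset of $(\T)^n$ is \emph{$s$-null} if it has countable covers by boxes of arbitrarily small total $s$-weight. For $n=1$ this means zero Hausdorff measure in dimension $s\beta_1$.

\begin{thm}\label{thm:main}
Let $\kappa\in(0,4]$ and let $\psi$ have law $\PP$. Let $\varphi$ be an independent random Fisher--Hartwig homeomorphism, with deterministic $n$ and types and with singular points $x=(x_1,\dots,x_n)$. The laws of $\psi\circ\varphi$ and $\varphi^{-1}\circ\psi$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item They are equivalent to $\PP$ if, for some $s>1$, the law of $x$ charges no $s$-null set.
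\item They are singular to $\PP$ if, for some $s<1$, the law of $x$ is carried by an $s$-null set.
\item Suppose that $x=\Xi(t)$, where $t$ has a density on a connected real-analytic manifold and $\Xi$ is real-analytic. Let $d(S)$ be the maximal rank of $t\mapsto(\Xi_j(t))_{j\in S}$. Then they are equivalent to $\PP$ if
\begin{equation}\label{eq:rank}
 \sum_{j\in S}\beta_j<d(S)\qquad\text{for every nonempty }S\subset\{1,\dots,n\},
\end{equation}
and singular to $\PP$ otherwise.
\end{enumerate}
\end{thm}

The case $n=0$ is the known Weil--Petersson quasi-invariance, which we use as an input. As an example with $n=1$, a single jump of $\log|\varphi'|$ of size $b$ at a uniform point preserves the measure class if and only if $b^2<48\pi^2/(\cL-12)$.

Theorem \ref{thm:main} answers the question about curves. Let $G$ be $\Rot(\T)$ or $\Mob(\T)$. We call two laws equivalent, or singular, \emph{modulo $G$} if they are so on the $\sigma$-algebra of Borel sets invariant under left and right composition by $G$. For $\Mob(\T)$, this means observing the curve up to M\"obius maps. For $\Rot(\T)$, it means observing the curve up to the maps $z\mapsto\lambda z$.

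\begin{thm}\label{thm:curves}
Let $\kappa\in(0,4]$ and let $\varphi_1,\varphi_2$ be deterministic Fisher--Hartwig homeomorphisms. The law of $\varphi_1^{-1}\circ\psi\circ\varphi_2$ is equivalent to $\PP$
\begin{itemize}
\item modulo $\Rot(\T)$, if each of the two maps satisfies $\sum_j\beta_j<1$;
\item modulo $\Mob(\T)$, if each of the two maps satisfies $\sum_j\beta_j<3$ and $\beta_j<1$ for all $j$.
\end{itemize}
In either case, if the condition fails, the laws are singular modulo that group.
\end{thm}

We also record the result in the normalization of \cite[Theorem 1.2]{FS}. The hypothesis made there on the log-ratio $\log|(\varphi(z)-1)/(z-1)|$ is not needed.

\begin{cor}\label{cor:pinned}
Let $\kappa\in(0,4)$ and $\psi_\kappa=\psi/\psi(1)$. If $\varphi$ is as in Theorem \ref{thm:main}(i) and $\varphi(1)=1$, then the laws of $\psi_\kappa\circ\varphi$ and $\varphi^{-1}\circ\psi_\kappa$ are equivalent to that of $\psi_\kappa$.
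\end{cor}

\subsection{Key ingredients of the proof}

Up to a Weil--Petersson factor, a Fisher--Hartwig map has a quasiconformal extension whose Beltrami coefficient is supported in cones at the singular points. Cutting the cones at distance $e^{-m}$ from the circle gives an analytic map of Loewner energy $m\sum_j\mathcal E(a_j,b_j)+O(1)$. For analytic maps the density of the composed law is known. We show that, under the deformed law, its logarithm is $m\sum_j\beta_j$ up to fluctuations of order at most $\sqrt m$. The reason is deterministic: as the curve is rotated, the fluctuation is the boundary value of a Bloch function.

This gain has to be compared with the number of possible positions of the singular points. If there are too few, a union bound gives singularity. At criticality we first change a type by an amount of order $m^{-1/2}$, which has bounded cost. If there are enough positions, we bound a truncated second moment of the averaged density. The main difficulty there is that cones which are far apart in the disk may have nearby images, and then interact. We handle this by a packing argument valid for every Jordan domain, so $\kappa=4$ needs no separate treatment.

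\subsection{Comments and related literature}

The density for analytic deformations is due to Baverez and Jego \cite{BJ}, and was developed further in \cite{Cai,Fan}. Cho, Healey and Yum \cite{CHY} computed the relative entropy by showing that the action increment is harmonic along the family $f(\lambda z)/\lambda$. Lemma \ref{lem:conc} uses this harmonicity; what we add is the Bloch bound. The logarithmic divergence of the Loewner energy at a corner was studied by Johansson and Viklund \cite{JV}.

In the Gaussian setting, random shifts outside the Cameron--Martin space that preserve absolute continuity correspond to subcritical multiplicative chaos \cite{Kahane,Shamov}. Theorem \ref{thm:main} is an analogue for composition of weldings. Our truncation is modeled on Berestycki's construction of chaos measures \cite{Ber}, and the perturbation at criticality is in the spirit of Chatterjee \cite{Cha}.

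We do not classify all homeomorphisms that preserve the measure class of the curve. Maps with infinitely many singular points, or with roughness spread over the circle, are not treated. For irregular laws of $x$, there is also a borderline between (i) and (ii) that we do not decide in general.

Section \ref{sec:var} contains the deterministic estimates. Section \ref{sec:FH} computes the energy and the likelihood of Fisher--Hartwig deformations. The main results are proved in Section \ref{sec:QI}.

\section{Variation of the Loewner energy on rough curves}\label{sec:var}

We first write the known density as an integral of Schwarzian derivatives. We then prove local bounds for this integral (Lemmas \ref{lem:lip} and \ref{lem:inter}) and a concentration estimate (Lemma \ref{lem:conc}).

\subsection{Quasiconformal deformations and the density formula}

Constants $C,c>0$ may depend on a bound $K\ge2$ for the dilatations of the maps involved. We use standard facts from \cite{AIM,Lehto,Pom}. In particular, a $K$-quasiconformal homeomorphism $F$ of $\C$ satisfies
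\begin{equation}\label{eq:qs}
 \frac{|F(z)-F(z_0)|}{|F(z')-F(z_0)|}\le C\max(t^K,t^{1/K}),\qquad t=\frac{|z-z_0|}{|z'-z_0|}.
\end{equation}
Let $\mathscr U$ be the class of univalent maps $f$ on $\D$ with $f(0)=0$ and $f'(0)=1$. Put $d_f(z)=\dist(f(z),\partial f(\D))$. Koebe's theorems give
\begin{equation}\label{eq:koebe}
 d_f(z)\asymp(1-|z|)|f'(z)|,\qquad c(1-|z|)^2\le d_f(z)\le C(1-|z|)^{-2}.
\end{equation}
On a set $E$ of bounded hyperbolic diameter, $d_f$ is constant up to a bounded factor and $\diam f(E)\le Cd_f$. The Schwarzian derivative satisfies the Kraus--Nehari bound $|\Sch f(z)|\le6(1-|z|^2)^{-2}$.

Let $\RM$ be the set of weldings of conformally removable curves. It carries $\PP$ \cite{JS,RS,KMS} and is stable under composition with quasisymmetric maps on either side \cite[Lemma 4.1]{FS}. The law $\PP$ is invariant under rotations on either side and under $\psi\mapsto\psi^{-1}$ \cite{BJ,Fan}. Each $\psi\in\RM$ equals $g^{-1}\circ f$ for a unique pair with $f\in\mathscr U$ and $g(\infty)=\infty$. We call $f$ the \emph{Riemann map of $\psi$}, and set
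\[
 \Theta(\psi)=\log|g'(\infty)|\in[0,\log\|f\|_\infty].
\]

A \emph{coefficient} is a Beltrami coefficient $\nu$ on $\D$ with $\|\nu\|_\infty\le(K-1)/(K+1)$. Let $w_\nu$ be the quasiconformal self-map of $\D$ with coefficient $\nu$ that fixes $0$ and $1$, extended to $\C$ by reflection. Given $f\in\mathscr U$, let $F_\nu$ be the quasiconformal map of $\C$ with coefficient $f_*\nu$ on $f(\D)$ and $0$ elsewhere, normalized so that
\[
 f^\nu:=F_\nu\circ f\circ w_\nu^{-1}\in\mathscr U .
\]
If $f$ is the Riemann map of $\psi$, then $f^\nu$ is that of $\psi\circ w_\nu^{-1}$. By \eqref{eq:qs}, $\|f^\nu\|_\infty\le C\|f\|_\infty^K$. If $\nu$ has compact support in $\D$, then $w_\nu$ is analytic on $\T$.

We write $I^L(\psi)$ for the Loewner energy of the curve with welding $\psi$; recall that $I^L(\psi^{-1})=I^L(\psi)$. For bounded $\mu$ with compact support in $\D$, the first variation formulas \cite{TT,SW,BJ} read
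\begin{align}
 \frac{\mathrm d}{\mathrm d t}\Big|_{t=0}I^L(\psi\circ w_{t\mu}^{-1})&=\frac4\pi\Re\int_\D\Sch f\;\mu\dd A,\label{eq:varI}\\
 \frac{\mathrm d}{\mathrm d t}\Big|_{t=0}\Theta(\psi\circ w_{t\mu}^{-1})&=\frac1\pi\Re\int_\D\Big(\frac{f'(z)^2}{f(z)^2}-\frac1{z^2}\Big)\mu\dd A.\label{eq:varT}
\end{align}
We use the first for analytic $\psi$, and the second for $\psi\in\RM$ and $\mu$ vanishing near $0$.

If quasiconformal maps $G_1,G_2$ have the same coefficient near the support of $\mu$, put
\[
 \langle G_1,G_2;\mu\rangle=\frac4\pi\Re\int\Sch(G_1\circ G_2^{-1})(G_2(z))\,(\partial G_2(z))^2\,\mu(z)\dd A(z).
\]
This bracket is unchanged by conformal changes of the variable $z$, and by post-composing $G_1$ or $G_2$ with a M\"obius map. The chain rule for the Schwarzian gives
\begin{equation}\label{eq:chain}
 \langle G_1,G_3;\mu\rangle=\langle G_1,G_2;\mu\rangle+\langle G_2,G_3;\mu\rangle .
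\end{equation}
For $f\in\mathscr U$ and coefficients $\nu,\nu'$ whose difference has compact support, define
\begin{equation}\label{eq:J}
 J_f(\nu,\nu')=\int_0^1\langle F_{\nu_t}\circ f,\,w_{\nu_t};\,\nu'-\nu\rangle\dd t,\qquad\nu_t=\nu+t(\nu'-\nu).
\end{equation}

\begin{lem}\label{lem:cocycle}
We have $J_f(\nu,\nu')+J_f(\nu',\nu'')=J_f(\nu,\nu'')$. If $w_{\nu'}=w_\mu\circ w_\nu$, then $J_f(\nu,\nu')=J_{f^\nu}(0,\mu)$. The function $f\mapsto J_f(0,\nu)$ is continuous for locally uniform convergence, and it equals $I^L(\psi\circ w_\nu^{-1})-I^L(\psi)$ if $f$ is the Riemann map of an analytic $\psi$.
\end{lem}

\begin{proof}
Continuity follows from continuous dependence in the Beltrami equation, the Kraus--Nehari bound and dominated convergence.

Consider a piecewise smooth path $\nu_t$ that varies only on a compact set, and write $w=w_{\nu_t}$. The coefficient of $w_{\nu_{t+h}}\circ w^{-1}$ has derivative $\dot\nu_t(1-|\nu_t|^2)^{-1}\partial w/\overline{\partial w}$ at $h=0$, evaluated at the point $w(z)$. A change of variables shows that $\langle F_{\nu_t}\circ f,w;\dot\nu_t\rangle$ is the right side of \eqref{eq:varI} for this derivative and the map $f^{\nu_t}$. It therefore depends only on $f^{\nu_t}$ and the maps $w_{\nu_{t+h}}\circ w^{-1}$. Replacing $f$ by $f^{\nu_0}$, we may assume that the path starts at $0$.

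If $f$ extends conformally across $\T$, the integral along the path is the increment of $I^L$, so it depends only on the endpoints. The same holds for all $f$, by approximating with $f(rz)/r$. The remaining assertions follow.
\end{proof}

For compactly supported $\nu$ and every $\psi\in\RM$, with Riemann map $f$, define $L_\nu(\psi)$ by
\begin{equation}\label{eq:L}
\begin{split}
 \log L_\nu(\psi)&=-\frac{\cL}{24}J_f(0,\nu)-2\big(\Theta(\psi\circ w_\nu^{-1})-\Theta(\psi)\big)\\
 &=-\frac{\cL}{24}J_f(0,\nu)+O(1+\log\|f\|_\infty).
\end{split}
\end{equation}
Let $\PP^\varphi$ be the law of $\psi\circ\varphi$ under $\PP$, and put $\PP^\nu=\PP^{w_\nu}$. Our main input about SLE is the following.

\begin{thm}[{\cite{FS}, \cite[Corollary 1.3]{BJ}, \cite[Theorems 1.4 and 1.9]{Fan}}]\label{thm:input}
Let $\kappa\in(0,4]$. If $\varphi\in\WP(\T)$, then $\PP^\varphi\sim\PP$. If $\nu$ has compact support, then $\PP^\nu=L_\nu\,\PP$.
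\end{thm}

In \cite{Fan}, the increment of $I^L$ is written with Grunsky determinants. For analytic deformations that expression is continuous in $f$, so it agrees with $J_f(0,\nu)$ by Lemma \ref{lem:cocycle}.

\subsection{Local estimates}

\begin{lem}\label{lem:screen}
Let $G_1,G_2$ be $K$-quasiconformal embeddings of a round disk $U\subset\hat\C$, with the same coefficient. Suppose that a M\"obius map from $U$ onto $\D$ takes the support of $\mu$ into $\{|z|\le r\}$, where $r\le r_0<1$. Then
\[
 |\langle G_1,G_2;\mu\rangle|\le C(K,r_0)\,\|\mu\|_\infty\,r^{2/K}.
\]
\end{lem}

\begin{proof}
Take $U=\D$, and let $w$ be a self-map of $\D$ with the same coefficient and $w(0)=0$. By \eqref{eq:chain} it suffices to bound $\langle G_i,w;\mu\rangle$. The map $G_i\circ w^{-1}$ is univalent, so this bracket is at most $C\|\mu\|_\infty$ times the hyperbolic area of $w(\{|z|\le r\})$. That area is at most $Cr^{2/K}$, by \eqref{eq:qs}.
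\end{proof}

Let $Q$ range over the Whitney squares of $\D$, and let $\|\cdot\|_{p,Q}$ be the $L^p$ norm for normalized area on $Q$.

\begin{lem}\label{lem:lip}
There is $p=p(K)<\infty$ such that $|J_f(\nu,\nu')|\le C\sum_Q\|\nu-\nu'\|_{p,Q}$ for all $f\in\mathscr U$. The same bound holds for $|\log L_\nu-\log L_{\nu'}|$ if $\nu,\nu'$ have compact support and vanish on $\{|z|<1/2\}$.
\end{lem}

\begin{proof}
With $w=w_{\nu_t}$, the integrand in \eqref{eq:J} is at most
\[
 C\int|\nu-\nu'|\,|\partial w|^2(1-|w|)^{-2}\dd A.
\]
The reverse H\"older inequality for quasiconformal maps gives $\||\partial w|^2\|_{p',Q}\le C|w(Q)|/|Q|$ for some $p'>1$. Since $w(Q)$ has bounded hyperbolic diameter, H\"older's inequality proves the first claim. For the second, argue in the same way with \eqref{eq:varT} and the bound $|zf'(z)/f(z)|\le2/(1-|z|)$.
\end{proof}

Let $f\in\mathscr U$ map onto a Jordan domain. We say that a closed set $E\subset\overline\D$ is \emph{$f$-separated} from $E'\subset\overline\D$ if there are closed disks $B,B'$ with the following properties. The disk $B$ contains $E$ and its reflection in $\T$, and its double $2B$ misses $E'$. The disk $B'$ contains $f(E)$, and $2B'$ misses $f(E')$.

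\begin{lem}\label{lem:inter}
Suppose that $\nu_2$ has compact support, and that the support of $\nu_1$ is $f$-separated from it. Then, whenever all four arguments are coefficients,
\[
 |J_f(\nu+\nu_1,\nu+\nu_1+\nu_2)-J_f(\nu,\nu+\nu_2)|\le C .
\]
\end{lem}

\begin{proof}
Put $\mu=\nu+t\nu_2$. By \eqref{eq:chain}, the two integrands differ by
\[
 \langle F_{\mu+\nu_1},F_\mu;f_*\nu_2\rangle-\langle w_{\mu+\nu_1},w_\mu;\nu_2\rangle .
\]
Apply Lemma \ref{lem:screen} with $r=1/2$ in $\hat\C\setminus B'$ and in $\hat\C\setminus B$.
\end{proof}

\subsection{Concentration under rotations}

We use Makarov's inequality \cite[Theorem 8.9]{Pom}. If $u$ is holomorphic in $\D$ with $u(0)=0$ and $(1-|z|^2)|u'(z)|\le1$, then for integers $p\ge1$,
\begin{equation}\label{eq:makarov}
 \frac1{2\pi}\int_0^{2\pi}|u(re^{\ii\theta})|^{2p}\dd\theta\le p!\,\Big(\log\frac1{1-r^2}\Big)^p .
\end{equation}
A \emph{Stolz angle} of aperture $A$ is a set $\{z\in\D:|z-y|\le A(1-|z|)\}$ with $y\in\T$. Write $f_\lambda(z)=f(\lambda z)/\lambda$ and $f_0=\mathrm{id}$.

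\begin{lem}\label{lem:conc}
Let $m\ge1$ be an integer. Suppose that $\nu$ is supported in $\{|z|\le1-e^{-m}\}$ and in a union of $n$ Stolz angles of aperture $A$. If $\lambda$ is uniform on $\T$, then for every $f\in\mathscr U$ and $t>0$,
\[
 \mathbb P\big(|J_{f_\lambda}(0,\nu)-I^L(w_\nu)|>t\|\nu\|_\infty\sqrt m\big)\le Ce^{-ct^2},
\]
with constants depending only on $K,n,A$.
\end{lem}

\begin{proof}
Let $\nu_k=\nu\mathbf 1_{\{|z|\le1-e^{-k}\}}$. Fix $k<m$, and put $\mu_t=\nu_k+t(\nu_{k+1}-\nu_k)$ and $r_k=1-e^{-k-2}$. For $|\lambda|<1/r_k$, the map $f_\lambda$ is univalent on $D_\lambda=\{|z|<1/|\lambda|\}$. Let $F_{t,\lambda}$ be a quasiconformal map of $\C$ with coefficient $(f_\lambda)_*\mu_t$, and set
\[
 G_{t,\lambda}=F_{t,\lambda}\circ f_\lambda,\qquad
 u_k(\lambda)=\int_0^1\langle G_{t,\lambda},G_{t,0};\nu_{k+1}-\nu_k\rangle\dd t .
\]
By \eqref{eq:chain} and Lemma \ref{lem:cocycle}, the sum $u=\sum_{k<m}u_k$ satisfies
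\[
 u(0)=0,\qquad u(\lambda)=J_{f_\lambda}(0,\nu)-I^L(w_\nu)\quad(|\lambda|\le1).
\]

Each $u_k$ is harmonic. To see this, fix $\lambda_0$ and a smooth cutoff $\vartheta$, compactly supported in $f_{\lambda_0}(D_{\lambda_0})$ and equal to $1$ near $f_{\lambda_0}(\{|z|\le r_k\})$. For $\lambda$ near $\lambda_0$, the map
\[
 h_\lambda=\mathrm{id}+\vartheta\cdot(f_\lambda\circ f_{\lambda_0}^{-1}-\mathrm{id})
\]
is a diffeomorphism of $\C$. The coefficient of $F_{t,\lambda}\circ h_\lambda$ is $(f_{\lambda_0})_*\mu_t+\bar\partial h_\lambda/\partial h_\lambda$, which is holomorphic in $\lambda$. By the Ahlfors--Bers theorem, after an affine normalization, $G_{t,\lambda}=F_{t,\lambda}\circ h_\lambda\circ f_{\lambda_0}$ is holomorphic in $\lambda$ on $\{|z|\le r_k\}$. So is $\Sch(G_{t,\lambda}\circ G_{t,0}^{-1})$, and harmonicity follows.

The support of $\nu_{k+1}-\nu_k$ is covered by $O(1)$ disks of radius $e^{-k}/20$ centered in it. The concentric disks of radius $\max(e^{-k}/5,1-|\lambda|)$ lie in $D_\lambda$. Lemma \ref{lem:screen} thus gives
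\[
 |u_k(\lambda)|\le C\|\nu\|_\infty\big(1+e^k(1-|\lambda|)_+\big)^{-2/K},\qquad|\lambda|<1/r_k .
\]
By the gradient estimate for harmonic functions, $|\nabla u_k(\lambda)|\le C\|\nu\|_\infty e^k(1+e^k(1-|\lambda|))^{-1-2/K}$ on $\overline\D$. Summing over $k<m$, we get
\[
 |\nabla u(\lambda)|\le C\|\nu\|_\infty\min\big(e^m,(1-|\lambda|)^{-1}\big).
\]
Hence $u$ is the real part of a Bloch function of norm at most $C\|\nu\|_\infty$. Moreover, $|u(\lambda)-u((1-e^{-m})\lambda)|\le C\|\nu\|_\infty$ on $\T$. The moment bounds \eqref{eq:makarov} with $r=1-e^{-m}$ give the Gaussian tail.
\end{proof}

\section{Energy and likelihood of Fisher--Hartwig deformations}\label{sec:FH}

We now replace a Fisher--Hartwig map by a self-similar model and compute its energy (Lemma \ref{lem:energy}). Proposition \ref{prop:alt} then describes the densities $L_\nu$ under the deformed law.

\subsection{Model maps and their Loewner energy}

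Fix $n\ge1$ and the types. Choose $\theta_0\in(0,\pi/2)$ with $a_j\theta_0<\pi/2$ for all $j$. Put $\Lambda=\pi-2\theta_0$ and $V=\{\theta_0\le\arg\zeta\le\pi-\theta_0\}$. For a type $(a,b)$, define a self-map $\omega$ of the upper half-plane by
\[
 \log\omega(\zeta)=a\log\zeta+\big(b+\ii\pi(1-a)\big)\,h(\arg\zeta),
\]
where $h$ is $0$ on $[0,\theta_0]$, is $1$ on $[\pi-\theta_0,\pi]$, and is affine in between. Extend $\omega$ by reflection. On $\R$ it is the local model described after Definition \ref{df:FH}. Its coefficient in the upper half-plane is $q(\zeta/\bar\zeta)\mathbf 1_V$, where
\[
 q=\frac{\varpi}{a-\varpi},\qquad\varpi=\frac{\pi(a-v)}{2\Lambda},\qquad v=1-\frac{\ii b}\pi .
\]
Since $q/(1+q)=\pi(1-v/a)/(2\Lambda)$, the map $(a,b)\mapsto q$ is a diffeomorphism from $(0,\pi/(2\theta_0))\times\R$ onto $\D$. Let $q_j$ correspond to $(a_j,b_j)$.

Put $B=2/(a+v)$. Let $W=\omega^B$ in the upper half-plane, and $W=\zeta^{aB}$ in the lower half-plane with $\arg\zeta\in[-\pi,0]$. The two formulas agree on $\R$, because $B(b+\ii\pi(1+a))=2\pi\ii$. They define a quasiconformal map of $\C$ with coefficient $q(\zeta/\bar\zeta)\mathbf 1_V$.

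We next place these models on the circle. Fix $K$ large enough for the given types and all nearby ones. Fix also a product $X=X_1\times\dots\times X_n$ of disjoint closed arcs. For $y\in\T$ we use the M\"obius chart $\iota_y(\zeta)=y(1+\ii\rho\zeta)/(1-\ii\rho\zeta)$. For integers $l\ge0$, set
\begin{align*}
 C_l(y)&=\iota_y\big(V\cap\{e^{-l-1}<|\zeta|\le e^{-l}\}\big),& z_l(y)&=\iota_y(\ii e^{-l}),\\
 T_l(y)&=\{y\}\cup\textstyle\bigcup_{l'\ge l}C_{l'}(y),& U_l(y)&=\iota_y(\{|\zeta|\le A_0e^{-l}\}).
\end{align*}
We call $C_l(y)$ a \emph{cell} of level $l$. Here $A_0=A_0(K)\ge10$ is the constant in Lemma \ref{lem:local} below. We take $\rho>0$ so small that the disks $U_0(y)$ lie in $\{|z|>1/2\}$ and are much smaller than the gaps between the arcs $X_j$. From now on, constants may depend on $\kappa$ and on all these choices.

For $x\in X$, let $E_x=\bigcup_jT_0(x_j)$. Let $\nu_x$ be the coefficient that equals $(\iota_{x_j})_*(q_j\zeta/\bar\zeta)$ on $T_0(x_j)$ and vanishes off $E_x$.

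\begin{lem}\label{lem:model}
If $\varphi$ is Fisher--Hartwig with singular points $x\in X$ of the given types, then $\varphi\circ w_{\nu_x}^{-1}\in\WP(\T)$. In particular, $\varphi$ is quasisymmetric and $\PP^\varphi\sim\PP^{\nu_x}$.
\end{lem}

\begin{proof}
The map $w=w_{\nu_x}$ is analytic on $\T$ away from the $x_j$. Near $0$ we have $w\circ\iota_{x_j}=\Psi\circ\omega$ with $\Psi$ conformal. On $\R$,
\[
 \log\omega'(\zeta)=\log a_j+(a_j-1)\log|\zeta|+b_j\mathbf 1_{\{\zeta<0\}}.
\]
Composition with a quasisymmetric map preserves $H^{1/2}$ \cite{NS}, so $\log|\Psi'|\circ\omega$ is locally in $H^{1/2}$. Thus $w$ satisfies \eqref{eq:FH}. The map $\varphi\circ w^{-1}$ is absolutely continuous, and its log-derivative $(\log|\varphi'|-\log|w'|)\circ w^{-1}$ lies in $H^{1/2}$. The last assertion follows from Theorem \ref{thm:input}.
\end{proof}

Let $\nu$ be a coefficient supported in $E_x$, and let $m\in\mathbb Z_{\ge0}^n$. The \emph{head} $\nu^{<m}$ is the restriction of $\nu$ to the cells $C_l(x_j)$ with $l<m_j$. The \emph{tail} is $\nu^{\ge m}=\nu-\nu^{<m}$. We write $|m|=\sum_jm_j$ and $\beta\cdot m=\sum_j\beta_jm_j$. For an integer $k\ge0$, we call $\nu$ \emph{standard from $k$ to $m$} if $\nu^{<m}$ is the restriction of $\nu_x^{<m}$ to the cells of level at least $k$. No condition is imposed on the tail.

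\begin{lem}\label{lem:energy}
If $\nu$ is standard from $k$ to $m$, then
\[
 I^L\big(w_\nu\circ w_{\nu^{\ge m}}^{-1}\big)=\sum_j\mathcal E(a_j,b_j)\,(m_j-k)_++O(1).
\]
The error is uniform in $x,\nu,k,m$, and locally uniform in the types.
\end{lem}

\begin{proof}
Let $w_t=w_{\nu^{\ge m}+t\nu^{<m}}$. Let $G_t$ be a quasiconformal map of the sphere whose coefficient is that of $w_t$ with the reflection of the head removed. Lemma \ref{lem:cocycle}, applied to $f=\mathrm{id}$ and the path $w_t\circ w_0^{-1}$, shows that the energy equals $\int_0^1\langle G_t,w_t;\nu^{<m}\rangle\dd t$.

Fix $j$ and work in the chart $\iota_{x_j}$. Let $\mu$ be the part of the head at $x_j$, without the cells of levels $k$ and $m_j-1$. These two cells contribute $O(1)$, by Lemma \ref{lem:screen} in $\D$. Let $W_t,\omega_t$ be the model maps with parameter $tq_j$. On the annulus $\{e^{-m_j}<|\zeta|<e^{-k}\}$, they have the same coefficients as $G_t$ and $w_t$ respectively.

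Let $G_t'$ have the coefficient of $W_t$ on $\{|\zeta|<e^{-k}\}$ and that of $G_t$ elsewhere. Lemma \ref{lem:screen} with $r=1/e$ bounds $\langle G_t,G_t';\mu\rangle$, using the disk $\{|\zeta|>e^{-m_j}\}$. It also bounds $\langle G_t',W_t;\mu\rangle$, using the disk $\{|\zeta|<e^{-k}\}$. The same argument applies to $w_t$ and $\omega_t$. By \eqref{eq:chain},
\[
 \langle G_t,w_t;\mu\rangle=\langle W_t,\omega_t;\mu\rangle+O(1).
\]

It remains to compute the contribution of one cell. We have $\Sch(\xi^B)=(1-B^2)/(2\xi^2)$, and $\partial\omega/\omega=(a-\varpi)/\zeta$ on $V$. The integral of $|\zeta|^{-2}$ over a cell is $\Lambda$. So along the path $q=tq_j$, each cell contributes
\[
 \frac{2\Lambda}\pi\Re\big[(1-B^2)(a-\varpi)^2\dot q\big]
 =\Re\big[(1-B^2)(v\dot a-a\dot v)\big]
 =\frac{\mathrm d}{\mathrm dt}\Big(a-4\Re\frac a{a+v}\Big).
\]
The path starts at $a=v=1$. Integrating gives $1+a-4\Re\frac a{a+v}=\mathcal E(a,b)$.
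\end{proof}

We also need to move the singular points. If $x,y\in X$ and $|x_j-y_j|\le Ce^{-m_j}$ for all $j$, then
\begin{equation}\label{eq:shift}
 \big|\log L_{\nu_x^{<m}}-\log L_{\nu_y^{<m}}\big|\le C' .
\end{equation}
Indeed, for each $l<m_j$ only $O(1)$ Whitney squares meet $C_l(x_j)\cup C_l(y_j)$. On each of them, the two coefficients differ by $O(e^{l-m_j})$ outside a set of relative area $O(e^{l-m_j})$. The sum in Lemma \ref{lem:lip} is therefore bounded.

The next lemma realizes a tail, at bounded cost, by a map that does not move distant points.

\begin{lem}\label{lem:local}
If $A_0=A_0(K)$ is large enough, the following holds for every coefficient $\mu$ supported in $T_l(y)$. There is a $K$-quasiconformal self-map $\tau$ of $\D$, equal to the identity off $U_l(y)$, whose coefficient is $\mu+\mu'$. Here $\mu'$ vanishes on $T_l(y)$ and $\sum_Q\|\mu'\|_{\infty,Q}\le C$. The map $\tau$ moves $z_l(y)$ by a bounded hyperbolic distance.
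\end{lem}

\begin{proof}
Use the coordinate $z=\iota_y(e^{-l}\zeta)$. Let $h(\zeta)=\zeta+O(1/\zeta)$ solve the Beltrami equation for $\mu$ plus its reflection. It commutes with conjugation and is conformal on $\{|\zeta|>1\}$. By the area theorem, $|h(\zeta)-\zeta|\le C/|\zeta|$ and $|h'(\zeta)-1|\le C/|\zeta|^2$ for $|\zeta|\ge2$.

Take a smooth even function $\vartheta_0$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
\[
 \vartheta(s+\ii t)=\big(\vartheta_0(s)+\ii t\vartheta_0'(s)-\tfrac12t^2\vartheta_0''(s)\big)\vartheta_0(t),
 \qquad\tau(\zeta)=\zeta+\vartheta(\zeta/r)\,(h(\zeta)-\zeta).
\]
Then $\tau=h$ on $\{|\zeta|\le r\}$ and $\tau=\mathrm{id}$ on $\{|\zeta|\ge3r\}$. In between, its differential is within $O(r^{-2})$ of the identity. For large $r=r(K)$, it is thus a proper local homeomorphism of $\C$, hence a homeomorphism, and it is $K$-quasiconformal. It commutes with conjugation, so it preserves the upper half-plane. Set $A_0=3r$.

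Since $\bar\partial\vartheta=O(t^2)$, we have $\mu'=O(4^{-i})$ on the $O(2^i)$ relevant Whitney squares at height about $2^{-i}$. This is summable. The last claim holds because $\tau$ is $K$-quasiconformal and fixes $3r\ii$.
\end{proof}

\subsection{The likelihood under the deformed law}

\begin{prop}\label{prop:alt}
Let $\psi$ be any random element of $\RM$ whose law is invariant under right composition with rotations. For $x\in X$ and a coefficient $\nu$ supported in $E_x$, let $\tilde f$ be the Riemann map of $\tilde\psi=\psi\circ w_\nu$. The following hold, with tightness and constants uniform in $x,\nu,k,m$ and locally uniform in the types.
\begin{enumerate}[label=(\alph*)]
\item For each $\eps\in(0,1)$, the random variables
\[
 \|\tilde f\|_\infty\qquad\text{and}\qquad\sup_{j,l}\frac{\diam\tilde f(T_l(x_j))}{d_{\tilde f}(z_l(x_j))^{1-\eps}}
\]
are tight.
\item If $\nu$ is standard from $k$ to $m$, then
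\[
 \mathbb P\Big(\Big|\frac{\cL}{24}J_{\tilde f}(\nu^{\ge m},\nu)+\sum_j\beta_j(m_j-k)_+\Big|>t\sqrt{1+|m|}\Big)\le Ce^{-ct^2}.
\]
\item If $\nu$ is standard from $0$ to $m$, then $(\log L_{\nu^{<m}}(\tilde\psi)-\beta\cdot m)/\sqrt{1+|m|}$ is tight. For fixed $x$ and $\nu=\nu_x$, almost surely $\log L_{\nu^{<m}}(\tilde\psi)=\beta\cdot m+o(|m|)$ as $|m|\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $w=w_\nu$, and let $f$ be the Riemann map of $\psi$. Then $\tilde f^{\,\nu}=f$, and $\tilde f=F\circ f\circ w$ with $F$ a $K$-quasiconformal map of $\C$. In particular, $\|\tilde f\|_\infty\le C\|f\|_\infty^K$ is tight. Note also that $f_\lambda$ has the same law as $f$ for $\lambda\in\T$.

By \eqref{eq:qs}, $w$ maps $T_0(x_j)$ into a Stolz angle of bounded aperture at $w(x_j)$, and it maps cells to sets of bounded hyperbolic diameter. The numbers $r_l=1-|w(z_l(x_j))|$ satisfy
\begin{equation}\label{eq:depth}
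 r_l\ge ce^{-Kl},\qquad r_l/r_i\le Ce^{-(l-i)/K}\quad(i\le l).
\end{equation}

\emph{Proof of (b).} Let $\mu$ be the coefficient of $w_{\nu^{\ge m}}\circ w^{-1}$. By Lemma \ref{lem:cocycle}, $-J_{\tilde f}(\nu^{\ge m},\nu)=J_f(0,\mu)$. The support of $\mu$ lies in the image of the head under $w$. It is therefore contained in $n$ Stolz angles, at distance at least $ce^{-K|m|}$ from $\T$. Now apply Lemmas \ref{lem:conc} and \ref{lem:energy}.

\emph{Proof of (a).} Let
\[
 H_l=\max_j\max_{i\le l}\big|\log|f'(w(z_i(x_j)))|\big|,\qquad
 H(y,u)=\max_{0\le r\le1-e^{-u}}\big|\log|f'(ry)|\big| .
\]
The Bloch norm of $\log f'$ is at most $6$, so $H_l\le C+\max_jH(w(x_j),Kl+C)$. The law of the process $H(y,\cdot)$ does not depend on $y\in\T$. By \eqref{eq:makarov} and the radial maximal theorem, $\mathbb E[H(y,u)^2]\le Cu$. By Makarov's law of the iterated logarithm \cite[Theorem 8.10]{Pom}, $H(y,u)=o(u)$ almost surely. Consequently, for each $\delta>0$,
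\begin{equation}\label{eq:H}
 \mathbb E[H_l^2]\le C(1+l),\qquad H_l=o(l)\text{ a.s.},\qquad\xi_\delta:=\sup_l(H_l-\delta l)\text{ is uniformly tight}.
\end{equation}

Fix $j$, and write $T_l=T_l(x_j)$, $D_l=d_f(w(z_l(x_j)))$ and $\tilde D_l=d_{\tilde f}(z_l(x_j))$. By \eqref{eq:koebe} and \eqref{eq:depth}, we have $D_0\le C$ and
\begin{equation}\label{eq:D}
 D_l/D_i\le Ce^{-(l-i)/K+2H_l}\quad(i\le l),\qquad\diam f(w(T_l))\le C\sum_{l'\ge l}D_{l'} .
\end{equation}
For $\delta\le1/(4K)$, this gives $\diam f(w(T_l))\le Ce^{2\delta l+2\xi_\delta}D_l$ and $D_l\le Ce^{-l/(2K)+2\xi_\delta}$. Applying \eqref{eq:qs} to $F$, we obtain
\[
 \diam\tilde f(T_l)\le Ce^{2K(\delta l+\xi_\delta)}\tilde D_l,\qquad
 \tilde D_l\le C\|\tilde f\|_\infty\,e^{-l/(2K^2)+2\xi_\delta/K}.
\]
The choice $\delta=\eps/(4K^3)$ proves (a).

\emph{Proof of (c).} Let $\xi=\xi_{1/(8K)}$. For $l\ge m_j$ we have $H_l\le H_{2m_j}+\xi+(l-m_j)/(4K)$. Hence \eqref{eq:D} gives, for integers $\ell\ge0$,
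\[
 \diam f(w(T_{m_j+\ell}))\le Ce^{-\ell/(2K)+2H_{2m_j}+2\xi}\min_{i\le m_j}D_i .
\]
The set on the left contains the boundary point $f(w(x_j))$. The image under $f\circ w$ of the head at $x_j$ is at distance at least $c\min_{i\le m_j}D_i$ from that point. The images of the other cones are at a distance bounded below in terms of $f$ alone, because $f$ is a homeomorphism of $\overline\D$. By \eqref{eq:qs} for $F$, there is therefore an integer
\[
 \ell\le C(H_{2|m|}+\xi)+C_f
\]
such that each $T_{m_j+\ell}(x_j)$ is $\tilde f$-separated from the support of $\nu^{<m}$. Here $C_f<\infty$ depends on $f$ but not on $x,\nu,m$.

Consider $J_{\tilde f}(\nu^{\ge m},\nu)$. Deleting the cells with $m_j\le l<m_j+\ell$ from both arguments changes it by $O(\ell)$, by Lemmas \ref{lem:cocycle} and \ref{lem:lip}. Deleting the $n$ remaining tails one at a time changes it by $O(1)$, by Lemma \ref{lem:inter}. Thus
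\[
 J_{\tilde f}(0,\nu^{<m})=J_{\tilde f}(\nu^{\ge m},\nu)+O(1+\ell).
\]
Tightness follows from \eqref{eq:L}, \eqref{eq:H} and (b). For the almost sure statement, combine \eqref{eq:H} with (b) and the Borel--Cantelli lemma over $m$.
\end{proof}

\section{Quasi-invariance beyond the Weil--Petersson class}\label{sec:QI}

We prove equivalence and singularity for the model maps, and then deduce the results of the introduction. Weak convergence of laws refers to the uniform topology on circle homeomorphisms. We use the following consequence of the Dunford--Pettis theorem.

\begin{lem}\label{lem:UI}
Let $\QQ_i=Z_i\PP$ be probability measures converging weakly to $\QQ$, with $(Z_i)$ uniformly integrable. Then $\QQ\ll\PP$, and $\QQ_i(A)\to\QQ(A)$ for every Borel set $A$.
\end{lem}

\begin{proof}
Every subsequence of $(Z_i)$ has a further subsequence converging weakly in $L^1(\PP)$. Testing against bounded continuous functions identifies the limit as a density of $\QQ$.
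\end{proof}

\subsection{Equivalence}

\begin{prop}\label{prop:equiv}
Let $s>1$. Let $\sigma$ be a probability measure on $X$ with $\sigma(R)\le C\prod_j|R_j|^{s\beta_j}$ for all boxes $R$. Then $\int\PP^{\nu_x}\sigma(\mathrm dx)\sim\PP$.
\end{prop}

\begin{proof}
Choose $\eps\in(0,1/4)$ with $(8K+1)\eps<(s-1)\min_j\beta_j$. For integers $0\le k<N$, let $\mu_x$ be the restriction of $\nu_x$ to the cells of levels $k\le l<N$. Put
\[
 Z_{k,N}=\int L_{\mu_x}\,\sigma(\mathrm dx).
\]
Steps 1--4 show that these densities are uniformly integrable. No constant depends on $k$ or $N$.

\emph{Step 1: truncation.} Let $\mathcal G_x$ be the set of $\psi\in\RM$, with Riemann map $f$, such that $\|f\|_\infty\le M$ and
\begin{align}
 L_{\mu_x}&\le Me^{\beta\cdot m+\eps|m|}L_{\mu_x^{\ge m}}&&\text{for all }m,\label{eq:G1}\\
 \diam f(T_l(x_j))&\le M\,d_f(z_l(x_j))^{1-\eps}&&\text{for all }j,l.\label{eq:G2}
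\end{align}
By \eqref{eq:L}, Proposition \ref{prop:alt}(a) and (b), and a union bound over $m$, we have $\PP^{\mu_x}(\mathcal G_x^c)\to0$ as $M\to\infty$, uniformly in $x,k,N$. It therefore suffices to prove, for each fixed $M$, that
\begin{equation}\label{eq:second}
 \iint\mathbb E_\PP\big[L_{\mu_x}L_{\mu_y}\mathbf 1_{\mathcal G_x\cap\mathcal G_y}\big]\,\sigma(\mathrm dx)\,\sigma(\mathrm dy)\le C .
\end{equation}
Constants may now depend on $M$.

\emph{Step 2: separation levels.} Fix $x,y\in X$ and $\psi\in\mathcal G_x\cap\mathcal G_y$. Let $m_j$ be the least $l\in\{0,\dots,N-1\}$ such that
\begin{equation}\label{eq:sep}
 U_l(y_j)\cap E_x=\emptyset\qquad\text{and}\qquad\dist(f(y_j),f(E_x))>2\diam f(T_l(y_j)).
\end{equation}
Put $m_j=N$ if there is no such $l$. Each nonzero piece of the tail $\mu_y^{\ge m}$ is then $f$-separated from $E_x$. By \eqref{eq:G1}, \eqref{eq:L} and at most $n$ applications of Lemma \ref{lem:inter},
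\begin{equation}\label{eq:product}
 L_{\mu_x}L_{\mu_y}\le Ce^{\beta\cdot m+\eps|m|}\,L_{\mu_x+\mu_y^{\ge m}} .
\end{equation}

Let $\mathcal Y_l(f;A,\alpha)$ be the set of $u\in\T$ such that, for some $i$,
\[
 |u-x_i|\le Ae^{-l}\qquad\text{or}\qquad|f(z_l(u))-f(x_i)|\le Ae^{\alpha l}\,d_f(z_l(u)).
\]
We claim that there is a constant $A$ with
\begin{equation}\label{eq:near}
 y_j\in\mathcal Y_{m_j}(f;A,4\eps)\qquad\text{for all }j.
\end{equation}
This is trivial if $m_j=0$. Otherwise \eqref{eq:sep} fails at $l=m_j-1$. If $U_l(y_j)$ meets a cone $T_0(x_i)$, then $|y_j-x_i|\le Ce^{-l}$.

In the remaining case, put $D=\diam f(T_l(y_j))$ and $d=d_f(z_{m_j}(y_j))$, so that $D\le Cd^{1-\eps}$ by \eqref{eq:G2}. Some point $z$ of some cone $T_0(x_i)$ satisfies $|f(z)-f(y_j)|\le2D$. Since $f(y_j)$ is a boundary point, $d_f(z)\le2D$. Then \eqref{eq:G2} for $x$ gives $|f(z)-f(x_i)|\le CD^{1-\eps}$. Using $ce^{-2m_j}\le d\le M$, we obtain
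\[
 |f(z_{m_j}(y_j))-f(x_i)|\le3D+CD^{1-\eps}\le Cd^{1-2\eps}\le Ce^{4\eps m_j}d .
\]
This proves \eqref{eq:near}. By \eqref{eq:product}, the expectation in \eqref{eq:second} is at most
\begin{equation}\label{eq:sum}
 C\sum_me^{\beta\cdot m+\eps|m|}\;\PP^{\mu_x+\mu_y^{\ge m}}\big(y_j\in\mathcal Y_{m_j}(f;A,4\eps)\text{ for all }j\big).
\end{equation}
The sum runs over those $m\in\{0,\dots,N\}^n$ for which $U_{m_j}(y_j)\cap E_x=\emptyset$ whenever $m_j<N$.

\emph{Step 3: removing the dependence of the law on $y$.} Fix such an $m$. Let $\tau$ be the composition of the maps given by Lemma \ref{lem:local} for the pieces of $\mu_y^{\ge m}$ with $m_j<N$. Their supports are disjoint from each other and from $E_x$. Hence $w_{\mu_x}\circ\tau$ has coefficient $\mu_x+\mu_y^{\ge m}+\mu'$, where $\sum_Q\|\mu'\|_{\infty,Q}\le C$. Apply Lemma \ref{lem:lip} with $\mu'\mathbf 1_{\{|z|\le r\}}$, and pass to the weak limit as $r\uparrow1$. Since $\PP$ is rotation invariant, this gives
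\[
 \PP^{\mu_x+\mu_y^{\ge m}}\le C\,\PP^{w_{\mu_x}\circ\tau}.
\]

If $\psi$ has Riemann map $f$, then $\psi\circ\tau$ has Riemann map $F\circ f\circ\tau$, with $F$ a $K$-quasiconformal map of $\C$. The map $\tau$ fixes every $x_i$ and moves every $z_{m_j}(y_j)$ by a bounded hyperbolic distance. By \eqref{eq:qs} for $F^{-1}$ and Koebe's theorems, there is a constant $A'$ such that
\[
 y_j\in\mathcal Y_{m_j}(F\circ f\circ\tau;A,4\eps)\quad\Longrightarrow\quad y_j\in\mathcal Y_{m_j}(f;A',4K\eps).
\]
The probability in \eqref{eq:sum} is thus at most
\begin{equation}\label{eq:xonly}
 C\,\PP^{\mu_x}\big(y_j\in\mathcal Y_{m_j}(f;A',4K\eps)\text{ for all }j\big).
\end{equation}

\emph{Step 4: packing.} For every $f$, the set $\mathcal Y_l(f;A',4K\eps)$ is covered by $C(1+l)e^{8K\eps l}$ arcs of length $e^{-l}$. To see this, take a maximal $e^{-l}$-separated subset. Only $O(1)$ of its points satisfy the first alternative in the definition. For the other points $u$, the points $z=z_l(u)$ are uniformly separated in the hyperbolic metric. So the disks of radius $c\,d_f(z)$ about the points $f(z)$ are disjoint. Those with $d_f(z)\in[\delta,2\delta)$ lie within distance $Ce^{4K\eps l}\delta$ of some $f(x_i)$, and comparing areas shows that there are at most $Ce^{8K\eps l}$ of them. By \eqref{eq:koebe}, only $O(1+l)$ dyadic values of $\delta$ occur.

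Now integrate \eqref{eq:xonly} in $y$, using Fubini's theorem and the hypothesis on $\sigma$. The left side of \eqref{eq:second} is at most
\[
 C\sum_{m\in\mathbb Z_{\ge0}^n}\;\prod_j(1+m_j)\,e^{((8K+1)\eps-(s-1)\beta_j)m_j}<\infty .
\]

\emph{Step 5: passing to the limit.} Let $\QQ_k=\int\PP^{\nu_x^{\ge(k,\dots,k)}}\sigma(\mathrm dx)$. As $N\to\infty$, the measures $Z_{k,N}\PP$ converge weakly to $\QQ_k$. By Lemma \ref{lem:UI}, $\QQ_k\ll\PP$, and the densities of the $\QQ_k$ are again uniformly integrable.

As $k\to\infty$, the deforming maps tend uniformly to the identity, so $\QQ_k\to\PP$ weakly. By Lemma \ref{lem:UI}, $\QQ_k(A)\to\PP(A)$ for every Borel set $A$. Finally, $\QQ_k\sim\QQ_0$, because the deforming maps differ by an analytic factor on the left. Hence $\QQ_0(A)=0$ implies $\PP(A)=0$.
\end{proof}

\subsection{Singularity}

\begin{prop}\label{prop:sing}
Let $E\subset X$ satisfy one of the following conditions.
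\begin{enumerate}[label=(\alph*)]
\item The set $E$ is $s$-null for some $s<1$.
\item There is a nonempty $S\subset\{1,\dots,n\}$ such that, for every $N$, the projection of $E$ to $(\T)^S$ is covered by $O(e^{dN})$ cubes of side $e^{-N}$, where $d=\sum_{j\in S}\beta_j$.
\end{enumerate}
Then there is a Borel set $\mathcal N$ with $\PP(\mathcal N)=0$ such that, for every $x\in E$ and every quasisymmetric $\chi$, we have $\chi\circ\psi\circ w_{\nu_x}\in\mathcal N$ for $\PP$-almost every $\psi$.
\end{prop}

\begin{proof}
Note that Proposition \ref{prop:alt} applies to $\chi\circ\psi$.

(a) Combine covers of $E$ of total $s$-weights at most $2^{-i}$, $i\ge1$. This gives a family of boxes $R$ with summable $s$-weights, such that every point of $E$ lies in boxes of arbitrarily small weight. We may assume that each $R$ contains a point $y\in X$. Let $m_j=\lfloor\log(1/|R_j|)\rfloor$, and put
\[
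 A_R=\{L_{\nu_y^{<m}}\ge e^{s\beta\cdot m}\}.
\]
By Markov's inequality, $\PP(A_R)$ is at most a constant times the $s$-weight of $R$. So the set $\mathcal N$ of weldings lying in infinitely many $A_R$ is $\PP$-null.

For $x\in E$, consider the boxes that contain $x$. By \eqref{eq:shift} and Proposition \ref{prop:alt}(c), almost surely
\[
 \log L_{\nu_y^{<m}}(\chi\circ\psi\circ w_{\nu_x})=\beta\cdot m+o(|m|)
\]
along these boxes. Since $s<1$ and all $\beta_j>0$, this proves (a).

(b) Fix $j_0\in S$. The function $\mathcal E$ has no critical point other than $(1,0)$. Indeed, $\partial_b\mathcal E\ne0$ for $b\ne0$, and $\mathcal E(a,0)=(a-1)^2/(a+1)$. So, for each integer $M\ge1$ and all large $N$, we can change $q_{j_0}$ by $O(M/\sqrt N)$ so that $\beta_{j_0}$ increases by $M/\sqrt N$.

Let $m_j=N$ for $j\in S$ and $m_j=0$ otherwise. Let $\hat\nu_x$ be obtained from $\nu_x$ by using the new parameter on the cells $C_l(x_{j_0})$ with $l<N$. It depends on $M$ and $N$, and it is standard from $0$ to $m$ for the new types.

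Choose a set $Y_N\subset E$ of $O(e^{dN})$ points, such that every point of $E$ is within $Ce^{-N}$ of one of them in the coordinates $S$. Put
\[
 A_{M,N}=\Big\{\max_{y\in Y_N}L_{\hat\nu_y^{<m}}\ge e^{dN+\sqrt N}\Big\},\qquad
 \mathcal N=\bigcup_M\limsup_{N\to\infty}A_{M,N}.
\]
Since $\PP(A_{M,N})\le Ce^{-\sqrt N}$, the set $\mathcal N$ is null. Fix $x\in E$ and $\chi$. For the new types, $\beta\cdot m=dN+M\sqrt N$. Hence \eqref{eq:shift} and Proposition \ref{prop:alt}(c) give
\begin{equation}\label{eq:miss}
 \limsup_{N\to\infty}\PP\big(\chi\circ\psi\circ w_{\hat\nu_x}\notin A_{M,N}\big)\le\eps_M,\qquad\text{where }\eps_M\to0\text{ as }M\to\infty .
\end{equation}

It remains to undo the change of type. Fix $M$, and let $\gamma_N=w_{\hat\nu_x}\circ w_{\nu_x}^{-1}$. The coefficient $\mu_N$ of $\gamma_N^{-1}$ has norm $O(M/\sqrt N)$. It is supported in a Stolz angle of bounded aperture, at distance at least $ce^{-KN}$ from $\T$. Insert the K\"uhnau--Lehto bound \cite{Lehto}
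\[
 |\Sch(\mathrm{id}^{\,t\mu_N})(z)|\le6\|\mu_N\|_\infty(1-|z|^2)^{-2}
\]
into \eqref{eq:J}. The image of the support under $w_{t\mu_N}$ has hyperbolic area $O(N)$, so $I^L(\gamma_N)=O(M^2)$. By Lemma \ref{lem:conc}, $J_f(0,\mu_N)$ is then tight under $\PP$.

By Lemma \ref{lem:cocycle} and \eqref{eq:L}, the logarithm of the density of $\PP^{\gamma_N}$, evaluated at $\psi\circ\gamma_N$, is $\frac{\cL}{24}J_f(0,\mu_N)+O(1+\log\|f\|_\infty)$. These densities are thus tight under their own laws, which means that they are uniformly integrable. Also $\gamma_N\to\mathrm{id}$ uniformly. By Lemma \ref{lem:UI}, $\PP^{\gamma_N}(\mathcal B)\to\PP(\mathcal B)$ for every Borel set $\mathcal B$. Take
\[
 \mathcal B=\{\psi:\chi\circ\psi\circ w_{\nu_x}\notin A_{M,N}\text{ for all }N\ge N_0\}.
\]
If $N\ge N_0$ and $\psi\circ\gamma_N\in\mathcal B$, then the event in \eqref{eq:miss} occurs. Therefore $\PP(\mathcal B)\le\eps_M$. Letting $N_0\to\infty$ and then $M\to\infty$ completes the proof.
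\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By inversion invariance of $\PP$, it suffices to treat $\psi\circ\varphi$. By Theorem \ref{thm:input}, we may assume $n\ge1$. Both equivalence and singularity are preserved by countable mixtures. So we may split the law $\sigma$ of $x$ into countably many pieces, each carried by a set $X$ as in Section \ref{sec:FH}. On such a piece, Lemma \ref{lem:model} shows that the law of $\psi\circ\varphi$ is equivalent to $\int\PP^{\nu_x}\sigma(\mathrm dx)$. Part (ii) now follows from Proposition \ref{prop:sing}(a).

For (i), fix $i\ge1$ and go through an enumeration of all products of dyadic arcs. Remove a box if its remaining $\sigma$-mass exceeds $2^i$ times its $s$-weight. The removed boxes have total weight at most $2^{-i}$; let $O_i$ be their union. The restriction of $\sigma$ to the complement of $O_i$ satisfies the bound of Proposition \ref{prop:equiv} for dyadic boxes, hence for all boxes. The set $\bigcap_iO_i$ is $s$-null, so it has $\sigma$-measure zero. Thus $\sigma$ is a countable mixture of measures to which Proposition \ref{prop:equiv} applies.

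For (iii), analyticity implies that all the ranks $d(S)$ are attained on an open set of full measure. We may therefore assume that $t$ has a bounded density on a small compact ball in this set. Suppose that \eqref{eq:rank} fails for some $S$. By the constant rank theorem, $(x_j)_{j\in S}$ lies in a compact piece of a manifold of dimension $d(S)\le\sum_{j\in S}\beta_j$. Proposition \ref{prop:sing}(b) gives singularity.

If \eqref{eq:rank} holds, choose $s>1$ with $s\sum_{j\in S}\beta_j\le d(S)$ for all $S$. Given a box $R$, order the indices so that $l_j=\log(1/|R_j|)$ is nonincreasing, and put $l_{n+1}=0$. Let $d_j=d(\{1,\dots,j\})$, $d_0=0$ and $S_0=\{j:d_j>d_{j-1}\}$. The differentials of $\Xi_j$, $j\in S_0$, are linearly independent on the ball. Hence $(x_j)_{j\in S_0}$ has a bounded density, and $\sigma(R)\le C\exp(-\sum_{j\in S_0}l_j)$. Summation by parts gives
\[
 \sum_{j\in S_0}l_j=\sum_{j=1}^nd_j(l_j-l_{j+1})\ge s\sum_{j=1}^n\beta_jl_j .
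\]
So Proposition \ref{prop:equiv} applies.
\end{proof}

\subsection{Equivalence for curves and for weldings that fix a point}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Let $\alpha_1,\alpha_2$ be random elements of $G$ with positive densities, independent of each other and of $\psi$. The map $\varphi_i\circ\alpha_i$ is Fisher--Hartwig with the same types as $\varphi_i$, and its singular points are $\alpha_i^{-1}(x_j)$. The ranks are $d(S)=1$ for rotations and $d(S)=\min(|S|,3)$ for M\"obius maps. So \eqref{eq:rank} is exactly the stated condition.

Let $\QQ$ be the law of $\varphi_1^{-1}\circ\psi\circ\varphi_2$, and let $\bar\QQ$ be the law of $(\varphi_1\circ\alpha_1)^{-1}\circ\psi\circ\varphi_2\circ\alpha_2$. They agree on sets invariant under $G$ on both sides. If both maps satisfy the condition, two applications of Theorem \ref{thm:main}(iii) give $\bar\QQ\sim\PP$. This proves equivalence modulo $G$.

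Otherwise, by inversion, we may assume that $\varphi_2$ violates the condition. The null set in Proposition \ref{prop:sing} does not depend on $\chi$. The proof of Theorem \ref{thm:main}(iii) therefore gives a Borel set $\mathcal N$ with $\PP(\mathcal N)=0$ and $\bar\QQ(\mathcal N)=1$. Consider the set
\[
 \{\psi:\alpha^{-1}\circ\psi\circ\alpha'\in\mathcal N\text{ for Haar-almost every }(\alpha,\alpha')\in G^2\}.
\]
It is Borel and invariant on both sides. By Fubini's theorem it has full $\QQ$-measure. It is $\PP$-null because $\PP$ is quasi-invariant under $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pinned}]
The first law is the image of that of $\psi\circ\varphi$ under $\psi\mapsto\psi/\psi(1)$, so Theorem \ref{thm:main} applies to it.

For the second, first let $\varphi_0\in\WP(\T)$ fix $1$. Conjugate it by the Cayley map $\mathcal C(z)=\ii(1+z)/(1-z)$ to a map $\hat\varphi_0$ of $\R$. By the description of the Weil--Petersson class on the line \cite{STW}, $\log\hat\varphi_0'$ has finite $H^{1/2}$ seminorm. This seminorm is M\"obius invariant, and
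\[
 \log\hat\varphi_0'(\mathcal C(z))=\log|\varphi_0'(z)|-2\log\Big|\frac{\varphi_0(z)-1}{z-1}\Big| .
\]
So the log-ratio hypothesis of \cite[Theorem 1.2]{FS} always holds. Write $\PP_y$ for the law of $y\psi_\kappa$, which is $\PP$ conditioned on $\psi(1)=y$. That theorem now says that left composition with $\varphi_0^{-1}$ preserves the class of $\PP_1$.

The sets $\{x_j=1\}$ are $s$-null. After splitting the law of $x$, we may assume that the singular points avoid a neighborhood of a fixed closed arc $A$ with $1$ in its interior. Choose, measurably in $x$, a Fisher--Hartwig map $\varphi_x$ with the same singular points and types as $\varphi$, equal to the identity on $A$. By Lemma \ref{lem:model}, $\varphi\circ\varphi_x^{-1}$ is Weil--Petersson, and it fixes $1$. So we may replace $\varphi$ by $\varphi_x$.

Let $\mathcal M$ denote the operation on laws given by left composition with an independent copy of $\varphi_x^{-1}$. It preserves the event $\{\psi(1)\in A\}$, and the value of $\psi(1)$ on this event. Since $\mathcal M\PP\sim\PP$, we have $\mathcal M\PP_y\sim\PP_y$ for almost every $y\in A$. Fix such a $y$ in the interior of $A$, and a smooth diffeomorphism $\chi$ supported in $A$ with $\chi(y)=1$. Then $\chi$ commutes with every $\varphi_x$. Also $\chi\PP_y\sim\PP_1$, by the Weil--Petersson case. Hence
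\[
 \mathcal M\PP_1\sim\mathcal M(\chi\PP_y)=\chi(\mathcal M\PP_y)\sim\chi\PP_y\sim\PP_1 .\qedhere
\]
\end{proof}

\end{document}
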